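\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Two-source extractors and entanglement]{Two-Source Extractors -- Entanglement, Low Rank and the Half-Entropy Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

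\begin{document}

\begin{abstract}
We study two-source extractors whose inputs are obtained by measuring the two halves of an entangled state. Aggarwal, Boddu, Jain and Obremski asked whether such sources can defeat an extractor that withstands the earlier quantum adversaries, and whether the known extractors for entropy rate below one half remain secure. We answer the first question positively, with an exponential gap in the entropy. For the second, we show that extractors of Chattopadhyay--Zuckerman type fail on finite-dimensional sources of min-entropy $n-\operatorname{polylog}n$, and that the paraboloid form of Bourgain's extractor fails at min-entropy $n/2-3$. In the commuting operator model we find the threshold for every function of nearly minimal spectral norm, including the Paley function and almost all functions: extraction is possible when the two entropies sum to more than $n+O(1)$, and the output can be made constant when they sum to less than $n-O(1)$. This last attack comes from a planar crossing between two free semicircular families.
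\end{abstract}

\maketitle

\section{Introduction}

A (one-bit) two-source extractor is a function of two $n$-bit strings whose value is nearly unbiased whenever the strings are independent and have min-entropies at least $k_1$ and $k_2$. Such functions are basic objects in the theory of pseudorandomness. They are used in cryptography to produce uniform bits without a trusted seed, and in combinatorics they give Ramsey graphs.

The standard example is the inner product modulo two. Its matrix of signs is a Hadamard matrix, and for this reason it extracts as soon as $k_1+k_2$ is somewhat larger than $n$ \cite{CG88}. A random function needs only $k_1=k_2=\log n+O(1)$, but for a long time no explicit function was known to work when both entropy rates are below one half. Bourgain \cite{Bou05} reached rate $1/2-\delta$. Chattopadhyay and Zuckerman \cite{CZ19} reached polylogarithmic entropy, and their method was then refined to nearly logarithmic entropy \cite{BDT17,Li19}.

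In this article we ask how much of this progress survives when the sources share entanglement. Quantum adversaries for two sources were introduced by Kasher--Kempe \cite{KK10}, and more general ones by Chung--Li--Wu \cite{CLW14} and Arnon-Friedman--Portmann--Scholz \cite{APS16}. In these models every strong one-bit extractor stays secure, with a small loss of parameters. A stronger model was developed by Aggarwal--Boddu--Jain--Obremski \cite{ABJO} and Boddu--Jain--Kapshikar \cite{BJK}, and appears as \emph{causally independent processes} in the work of Sandfuchs--Ferradini--Renner \cite{SFR25}. Here two parties measure the halves of a pure state, and the only assumption is that neither party can guess the outcome of the other. We speak of q-extractors if the state is finite-dimensional, and of qc-extractors if the parties hold commuting von Neumann algebras. For fixed parameters,
\[
\text{qc-extractor}\Longrightarrow\text{q-extractor}\Longrightarrow\text{classical extractor}.
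\]

The inner product is a q-extractor with its classical parameters \cite{ABJO,SFR25}. That classical security does not always carry over is noted in \cite[Section 7.1]{SFR25}, and is familiar for seeded extractors with long output \cite{GKKRW}. The second and third open questions in the preprint of \cite{ABJO} ask for more. Is there an extractor which is secure against the earlier quantum adversaries but not against this one? Are Bourgain's extractor and its successors secure? Our first result settles the former question.

\begin{thmx}[See Theorem \ref{T.optimal}]
There are strong one-bit classical extractors with error $\varepsilon$ for min-entropy $\log n+2\log(1/\varepsilon)+O(1)$ whose output has bias at least $1/8$ on a finite-dimensional source with both min-entropies $n-O(\log(n/\varepsilon))$.
\end{thmx}

The attack uses no side information: the output bit itself is biased. The same is true of our attacks on explicit constructions.

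\begin{thmx}[See Theorems \ref{T.sampler} and \ref{T.paraboloid}]
The following extractors have bias bounded away from zero on a finite-dimensional source with both min-entropies at least $k$.
\begin{enumerate}
\item The majority-based extractors of \cite{BDT17,Li19}, with $k=n-\operatorname{polylog}n$.
\item The extractor of \cite{CZ19}, when its independence parameter is a sufficiently large power of $\log n$, with $k=n-\operatorname{polylog}n$.
\item Bourgain's extractor in its paraboloid form, with $k=n/2-3$.
\end{enumerate}
\end{thmx}

These attacks use states of low Schmidt rank, a device known from the communication complexity of sampling \cite{ASTVW}. They depend on the structure of the function and say nothing about, for instance, a random one. In the commuting operator model no structure is needed. We show that a bound on the spectral norm, which is what proves security above rate one half, also produces an attack below it.

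\begin{thmx}[See Theorem \ref{T.qc} and Corollary \ref{C.threshold}]
Let $M$ be a $2^n\times2^n$ matrix of signs with $\|M\|\le\kappa2^{n/2}$. If $k_1+k_2\ge n+2\log(\kappa/\varepsilon)$, then $M$ is a qc-extractor with error $\varepsilon$. If $k_1+k_2\le n-2\log\kappa-11$, then its output is constant on some commuting operator source with min-entropies at least $k_1$ and $k_2$.
\end{thmx}

In particular, a random function is no better than the inner product in this model. The same construction defeats Bourgain's original one-dimensional extractor at rate one half (Corollary \ref{C.Bourgain}), and every function with exponentially small classical error at some positive rate (Corollary \ref{C.error}).

The two conditions defining a Hadamard matrix say that a certain crossing of strings is unitary both vertically and horizontally \cite{Jon99}. This planar reading of the conditions also underlies the quantum equivalence of Hadamard matrices proved in \cite{CM24,Gro24,BGHP}. We use its contractive version. A bound on the entries and a bound on the norm make the crossing a contraction in both directions, and a theorem of Bo\.zejko and Speicher \cite{BS94} then realizes it in a tracial von Neumann algebra.

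We do not decide whether some function is a q-extractor with both rates below one half. In particular, the one-dimensional Bourgain function is broken here only in the commuting operator model. We also do not treat Raz's unbalanced extractor \cite{Raz05}.

Section \ref{sec:prelims} sets up the models and explains how a matrix factorization gives a source. The finite-dimensional attacks are in Section \ref{sec:finite}. Section \ref{sec:qc} constructs the commuting operator sources, and Section \ref{sec:barrier} combines them with a matching security bound.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

Logarithms are to base $2$, and $[m]=\{1,\dots,m\}$. The sets $\X$ and $\Y$ have $N$ elements each, and $n=\log N$ need not be an integer. The symbol $\E$ denotes the uniform average over $\X\times\Y$, and $\E_x,\E_y$ denote the partial averages. We write $\|\cdot\|$ for the operator norm and set $\sgn0=1$. A POVM is a finite family of positive operators with sum $1$.

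A \emph{tracial von Neumann algebra} $(\M,\tau)$ has a faithful normal tracial state $\tau$. For a rectangular matrix $A$ over $\M$ we put $\|A\|_2^2=(\Tr\otimes\tau)(A^*A)$, where $\Tr$ is not normalized.

\subsection{Sources and extractors}

We identify a one-bit function on $\X\times\Y$ with a \emph{sign matrix} $M\in\{\pm1\}^{\X\times\Y}$. Its \emph{bias} on a probability distribution $\pi$ is
\[
\Big|\sum_{x,y}M_{xy}\,\pi(x,y)\Big|,
\]
which is twice the statistical distance of the output from a uniform bit.

\begin{definition}
A \emph{qc-source} consists of a von Neumann algebra $\A\subseteq B(\HH)$, a unit vector $\psi\in\HH$, and POVMs $(E_x)_{x\in\X}$ in $\A$ and $(F_y)_{y\in\Y}$ in the commutant $\A'$. Its distribution is $\pi(x,y)=\langle\psi,E_xF_y\psi\rangle$. Its \emph{guessing probabilities} are
\[
g_X=\sup_{(G_x)\subseteq\A'}\sum_x\langle\psi,E_xG_x\psi\rangle,\qquad
g_Y=\sup_{(G_y)\subseteq\A}\sum_y\langle\psi,G_yF_y\psi\rangle,
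\]
where the suprema run over POVMs. It has \emph{entropies $(k_1,k_2)$} if $g_X\le2^{-k_1}$ and $g_Y\le2^{-k_2}$. It is a \emph{q-source} if $\HH=\HH_A\otimes\HH_B$ is finite-dimensional and $\A=B(\HH_A)\otimes1$.
\end{definition}

\begin{definition}
A sign matrix is a \emph{$(k_1,k_2,\varepsilon)$ q-extractor} if it has bias at most $\varepsilon$ on every q-source with entropies $(k_1,k_2)$. We define \emph{qc-extractors} in the same way. For a \emph{classical extractor} the bound is required for product distributions whose marginals are at most $2^{-k_1}$ and $2^{-k_2}$ pointwise. A classical extractor is \emph{strong} if it remains one after any change of signs of its rows, and after any change of signs of its columns.
\end{definition}

\begin{remark}
For a q-source, $-\log g_X$ is the conditional min-entropy $H_{\min}(X|B)$ \cite{KRS09}. So q-sources are those of \cite{SFR25} with no side information. If the measurements are projective and the outcomes are copied coherently, one gets a $(k_1,k_2)$-qpa-state in the sense of \cite{BJK}. Security in either paper implies small bias, so our attacks apply to both.

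The adversary of \cite{ABJO} can also be described by a single leakage parameter $l$. By \cite{BJK}, a $(k_1,k_2)$-qpa-state is $O(\eta)$-close to a state with $l\le2n-k_1-k_2+O(\log(1/\eta))$. Theorems \ref{T.optimal} and \ref{T.sampler} therefore give attacks with logarithmic and polylogarithmic $l$. Since $l=n$ suffices to fix one source, the question about rates below one half has to be posed with two separate entropies, as above.
\end{remark}

\subsection{Sources from factorizations}

All our sources come from the next lemma.

\begin{lemma}\label{L.factor}
Let $(\M,\tau)$ be a tracial von Neumann algebra. Let $U_x$ $(x\in\X)$ be $m\times r$ matrices and $V_y$ $(y\in\Y)$ be $r\times1$ matrices over $\M$, and suppose that $Z=\sum_{x,y}\|U_xV_y\|_2^2>0$. Then there is a qc-source with $\pi(x,y)=\|U_xV_y\|_2^2/Z$ and
\[
g_X\le\frac1Z\max_x\|U_x\|^2\sum_y\|V_y\|_2^2,\qquad
g_Y\le\frac1Z\max_y\|V_y\|^2\sum_x\|U_x\|_2^2 .
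\]
The source depends only on the products $U_xV_y$. It is a q-source if $\M$ is a full matrix algebra.
\end{lemma}

\begin{proof}
Let $\HH$ be the space of matrices over $L^2(\M,\tau)$ with rows indexed by $\X\times[m]$ and columns indexed by $\Y$. Let $\A$ consist of the left multiplications by square matrices over $\M$. Then $\A'$ consists of the right multiplications. Stack the $U_x$ vertically to form $U$, place the $V_y$ side by side to form $V$, and put $\psi=UV/\sqrt Z$. Let $E_x$ project onto the rows $\{x\}\times[m]$ and $F_y$ onto the column $y$. This gives the stated distribution.

A POVM in $\A'$ is right multiplication by positive matrices $G_x$ with sum $1$. For such a family,
\[
Z\sum_x\langle\psi,E_x\psi G_x\rangle=\sum_x\|U_xVG_x^{1/2}\|_2^2
\le\max_x\|U_x\|^2\sum_x\|VG_x^{1/2}\|_2^2 .
\]
The last sum equals $\|V\|_2^2=\sum_y\|V_y\|_2^2$. The bound on $g_Y$ follows by exchanging left and right.
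\end{proof}

\begin{corollary}\label{C.rank}
Let $\Psi\in\C^{\X\times\Y}$ be non-zero and of rank at most $r$. There is a q-source with $\pi(x,y)$ proportional to $|\Psi_{xy}|^2$ and
\[
g_X\le r\max_x\sum_y\pi(x,y),\qquad g_Y\le r\max_y\sum_x\pi(x,y).
\]
\end{corollary}

\begin{proof}
Take $\M=\C$ and $m=1$. Write $\Psi=UV$, where $V$ has at most $r$ rows and these are orthonormal. Then $\|V\|_2^2\le r$ and $\|U_x\|^2=\sum_y|\Psi_{xy}|^2$, which gives the first bound. For the second, choose a factorization in which $U$ has orthonormal columns. Both factorizations give the same source.
\end{proof}

\section{Finite-dimensional attacks}\label{sec:finite}

\subsection{Correlation with a matrix of low rank}

A classical extractor must have small correlation with large rectangles. A q-extractor must have small correlation with every matrix of low rank.

\begin{proposition}\label{P.lowrank}
Let $M$ be a sign matrix. Suppose that a real matrix $L$ of rank at most $r$ satisfies
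\[
\E\,L_{xy}^2\le1,\qquad \E\,M_{xy}L_{xy}\ge c>0 .
\]
Then $M$ has bias at least $c/4$ on a q-source with $g_X,g_Y\le50r/(c^3N)$.
\end{proposition}

\begin{proof}
Note that $c\le1$. Put $\nu_x=(\E_yL_{xy}^2)^{1/2}$. The rows with $\nu_x>4/c$ contribute at most $(c/4)\E_x\nu_x^2\le c/4$ to $\E|L_{xy}|$, and the same holds for columns. Replace all these rows and columns by zero. The rank does not increase, we still have $\E M_{xy}L_{xy}\ge c/2$, and every row and column now has root mean square at most $4/c$.

Set $\Psi^\pm_{xy}=1\pm L_{xy}$. Then
\[
\E\,M_{xy}(\Psi^+_{xy})^2-\E\,M_{xy}(\Psi^-_{xy})^2=4\,\E\,M_{xy}L_{xy}\ge2c .
\]
So one of the two matrices, call it $\Psi$, satisfies $|\E M_{xy}\Psi_{xy}^2|\ge c$. It also satisfies $c\le\E\Psi_{xy}^2\le4$. Hence the bias on the distribution proportional to $\Psi_{xy}^2$ is at least $c/4$, and both marginals of this distribution are bounded by
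\[
\frac{(1+4/c)^2}{cN}\le\frac{25}{c^3N}.
\]
As $\Psi$ has rank at most $r+1\le2r$, Corollary \ref{C.rank} finishes the proof.
\end{proof}

\subsection{Separating the quantum adversaries}

\begin{theorem}\label{T.optimal}
Let $n$ be sufficiently large, let $0<\varepsilon<1$, and put $K=\lceil10n/\varepsilon^2\rceil$. There is a strong classical $(\log K,\log K,\varepsilon)$ extractor which has bias at least $1/8$ on a q-source with both entropies $n-O(\log(n/\varepsilon))$.
\end{theorem}

\begin{proof}
Let $r=\lceil16K^4n\rceil$. Fix unit vectors $\xi_x\in\R^r$ with $|\langle\xi_x,\xi_{x'}\rangle|\le1/(2K^2)$ for $x\ne x'$. Normalized random sign vectors have this property with positive probability, since by Hoeffding's inequality a given pair fails with probability at most $2e^{-2n}$. Let $\eta_y\in\R^r$ be independent standard Gaussian vectors, and put
\[
L_{xy}=\langle\xi_x,\eta_y\rangle,\qquad M_{xy}=\sgn L_{xy}.
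\]

Fix $A\subseteq\X$ and $B\subseteq\Y$ of size $K$, and put $\delta=1/(2K)$. For each $y$, the covariance matrix of $(L_{xy})_{x\in A}$ has its eigenvalues in $[1-\delta,1+\delta]$. The density of this vector is therefore at most
\[
\Big(\frac{1+\delta}{1-\delta}\Big)^{K/2}\le\Big(1+\frac2K\Big)^{K/2}\le e
\]
times the density of $K$ independent centred Gaussians of variance $1+\delta$. The columns are independent, so the law of $(M_{xy})_{A\times B}$ is at most $e^K$ times the uniform law. For fixed signs $u_x,v_y$, Hoeffding's inequality gives
\[
\Pr\Big[\sum_{x\in A,\,y\in B}u_xv_yM_{xy}>\varepsilon K^2\Big]\le e^{K-\varepsilon^2K^2/2}\le e^{K-5nK}.
\]
There are at most $(2N)^{2K}$ choices of $A,B,u,v$, so with probability $1-o(1)$ none of these events occurs. A distribution bounded by $1/K$ is a mixture of uniform distributions on $K$-element sets. Thus $M$ is a strong classical extractor with the stated parameters.

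The quantities $\E L_{xy}^2$ and $\E M_{xy}L_{xy}=\E|L_{xy}|$ are averages over $N$ independent columns of variables with bounded variance. By Chebyshev's inequality, with probability $1-o(1)$ they equal $1+o(1)$ and $\sqrt{2/\pi}+o(1)$. After rescaling $L$, Proposition \ref{P.lowrank} applies with $c=1/2$ and gives $g_X,g_Y\le400r/N$.
\end{proof}

\begin{remark}
A strong one-bit classical extractor is secure in the Markov model \cite{APS16} and in the general entangled model \cite{CLW14}, with error $O(\sqrt\varepsilon)$ and entropy thresholds raised by $O(\log(1/\varepsilon))$. The latter model contains the independent and bounded storage adversaries of \cite{KK10}. So Theorem \ref{T.optimal} gives the separation asked for in \cite{ABJO}.
\end{remark}

\subsection{Extractors for polylogarithmic entropy}

The constructions that follow \cite{CZ19} use one source to sample short seeds, apply a seeded function to the other source, and combine the resulting bits. We isolate the properties that we need.

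\begin{definition}\label{D.sampler}
A sign matrix $M$ is of \emph{sampler type}, with parameters $(d,D,\beta,t)$ and outer function $C\colon\{\pm1\}^D\to\{\pm1\}$, if the following hold.
\begin{enumerate}
\item There are functions $f_s\colon\X\to\{\pm1\}$ for $s\in\{0,1\}^d$ and $s_i\colon\Y\to\{0,1\}^d$ for $i\in[D]$ such that
\[
M_{xy}=C(z_1,\dots,z_D),\qquad z_i=f_{s_i(y)}(x).
\]
\item For at least half of all $y$, called \emph{good}, there is $Q_y\subseteq[D]$ with $|Q_y|\le\beta$ such that
\[
\Big|\E_x\prod_{i\in S}z_i\Big|\le D^{-t}\qquad\text{whenever } S\subseteq[D]\setminus Q_y,\ 1\le|S|\le t .
\]
\end{enumerate}
\end{definition}

In \cite{CZ19}, $f_s$ is a non-malleable extractor with seed $s$, and $C$ is a circuit of constant depth and polynomial size. In the reduction of \cite{BDT17}, which is also the one used in \cite{Li19}, $f_s$ is a parity of several outputs of a non-malleable extractor, $s$ lists their seeds, and $C$ is the majority. In each case $D=n^{O(1)}$ and $d=(\log n)^{O(1)}$. Condition (2) is the main step of the classical analysis, the reduction to a non-oblivious bit-fixing source, applied to uniform inputs. That analysis also supplies the assumptions on $Q_y$ in the next theorem. The parameter $t$ is a large constant in \cite{BDT17}. In \cite{CZ19} it is a power of $\log n$, which can be increased at the cost of the polylogarithmic exponents.

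\begin{theorem}\label{T.sampler}
Consider a family of sign matrices of sampler type with $D\to\infty$. In each of the following cases, for large $D$, the matrix has bias at least $1/16$ on a q-source with entropies $(k,k)$.
\begin{enumerate}
\item $C$ is the majority function, $t\ge4$ and $\beta=o(\sqrt D)$. Here $k=n-d-12$.
\item $C$ has a Boolean circuit of fixed depth $h$ and size $D^{O(1)}$, and $t\ge(\log D)^a$ for a sufficiently large $a=a(h)$. Moreover, uniformly in good $y$, only an $o(1)$ fraction of all $x$ allow the value of $C$ to be changed by altering the bits in $Q_y$. Here $k=n-d(\log D)^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we define a matrix $L$ whose columns are zero unless $y$ is good, and show for good $y$ that
\begin{equation}\label{eq.column}
\E_xL_{xy}^2\le1+o(1),\qquad\E_xM_{xy}L_{xy}\ge3^{-1/2}-o(1).
\end{equation}
After rescaling, Proposition \ref{P.lowrank} then applies with $c=1/4$. It gives bias $1/16$ and $k=n-\log\operatorname{rank}L-12$.

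(1) Let $D'=D-|Q_y|$ and $L_{xy}=(D')^{-1/2}\sum_{i\notin Q_y}z_i$. Every column lies in the span of the $f_s$, so the rank is at most $2^d$. Expanding the powers and using Definition \ref{D.sampler}(2), we get $\E_xL_{xy}^2=1+o(1)$ and $\E_xL_{xy}^4\le3+o(1)$. By H\"older's inequality,
\[
\E_x|L_{xy}|\ge\frac{(\E_xL_{xy}^2)^{3/2}}{(\E_xL_{xy}^4)^{1/2}}\ge3^{-1/2}-o(1).
\]
If $|L_{xy}|>\beta/\sqrt{D'}$, then $M_{xy}=\sgn L_{xy}$. Hence always $M_{xy}L_{xy}\ge|L_{xy}|-2\beta/\sqrt{D'}$, and \eqref{eq.column} follows.

(2) We use three known facts. The first two concern circuits of depth $h$ and size $m$.
\begin{itemize}
\item Their Fourier weight above degree $\lambda$ is $O(m2^{-\lambda^{1/h}/20})$ \cite{LMN93}.
\item Their expectation under any $(\log(m/\eta))^{O(h^2)}$-wise independent distribution is within $\eta$ of the uniform expectation \cite{Bra10}.
\item A distribution on $\{\pm1\}^D$ in which all non-empty products of at most $j$ coordinates have mean at most $\gamma$ in absolute value is within statistical distance $D^j\gamma$ of a $j$-wise independent one \cite{AGM03}.
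\end{itemize}

Fix a good $y$. Let $C_0$ be obtained from $C$ by setting the bits in $Q_y$ to $1$, and write $z_S=\prod_{i\in S}z_i$. There is $\lambda=O((\log D)^h)$, with $\lambda\ge1$ and independent of $y$, such that
\[
P=\sum_{|S|\le\lambda}\widehat C_0(S)z_S\qquad\text{satisfies}\qquad\frac34\le\sum_{|S|\le\lambda}\widehat C_0(S)^2\le1 .
\]
Put $L_{xy}=P(z)$. Although $P$ depends on $y$, every column of $L$ lies in the span of the products of at most $\lambda$ of the $f_s$. So the rank is at most $(2^d+1)^\lambda$.

Let $\Lambda=(D+1)^\lambda$. The coefficients of $P$ have absolute sum at most $\Lambda^{1/2}$. Let $t_0=(\log D)^{O(1)}$ be the independence required in the second fact for $\eta=\Lambda^{-1}$, and choose $a$ so that $t\ge2(t_0+2\lambda)$. By the third fact, the law of $(z_i)_{i\notin Q_y}$ is within $D^{-2\lambda}\le\Lambda^{-1}$ of a $(t_0+2\lambda)$-wise independent law. Conditioning the latter on at most $\lambda$ bits leaves the others $t_0$-wise independent. Therefore
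\[
\E_x[C_0(z)z_S]=\widehat C_0(S)+O(\Lambda^{-1})\qquad(|S|\le\lambda),
\]
and so $\E_x[C_0(z)P(z)]\ge3/4-O(\Lambda^{-1/2})$. Expanding the square gives $\E_xP(z)^2\le1+\Lambda D^{-t}=1+o(1)$. Finally, $M_{xy}\ne C_0(z)$ for only an $o(1)$ fraction of all $x$. By Cauchy--Schwarz, replacing $C_0(z)$ by $M_{xy}$ changes the correlation by $o(1)$. This proves \eqref{eq.column}.
\end{proof}

\subsection{Bourgain's extractor}

Let $p$ be an odd prime and write $e_p(u)=e^{2\pi iu/p}$. The paraboloid form of Bourgain's extractor has $\X=\Y=\F_p^2$, so that $n=2\log p$, and
\[
M_{xy}=\sgn\sin\frac{2\pi B(x,y)}p,\qquad B(x,y)=x\cdot y+(x\cdot x)(y\cdot y).
\]
For $p\equiv3\pmod4$ it is a classical extractor with exponentially small error at a fixed rate below one half; see \cite{Dvi12,Lew19}.

\begin{theorem}\label{T.paraboloid}
As $p\to\infty$, this matrix has bias $2/\pi+o(1)$ on a q-source with both entropies $n/2-3$.
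\end{theorem}

\begin{proof}
The phase splits as $B=B_1+B_2$, where $B_j=x_jy_j+x_j^2(y\cdot y)$ depends on $x$ only through $x_j$. Put
\[
\Psi_{xy}=e_p(-B_1)-i\,e_p(B_2).
\]
Each of the two terms has at most $p$ distinct rows, so $\Psi$ has rank at most $2p$. Also $|\Psi_{xy}|^2=2+2\sin(2\pi B/p)$.

Let $u\in\F_p$ be non-zero. If $y\cdot y\ne0$, then $|\E_xe_p(uB)|=1/p$ by the evaluation of Gauss sums. If $y\cdot y=0$ and $y\ne0$, this average is zero. By Weyl's criterion, $B/p$ becomes equidistributed modulo $1$ as $p\to\infty$. Hence $\E|\Psi_{xy}|^2=2+o(1)$, and the bias tends to
\[
\int_0^1\sgn(\sin2\pi v)\,(1+\sin2\pi v)\,dv=\frac2\pi .
\]
Since $|\Psi_{xy}|^2\le4$, both marginals are at most $(2+o(1))/p^2$. Corollary \ref{C.rank} gives $g_X,g_Y\le(4+o(1))/p\le8/p$.
\end{proof}

\section{Commuting operator sources}\label{sec:qc}

The last proof wrote $\Psi$ as a sum of two matrices of rank $\sqrt N$ whose interference term is the desired function. We now show that this can be done for any function of small spectral norm, provided the entries of the factors need not commute.

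\subsection{Twisted Gaussian algebras}

Let $\Gamma$ be a finite set, regarded as an orthonormal basis of $\C^\Gamma$. Let $w\colon\Gamma^4\to\R$ be invariant under cyclic rotation and under reversal of its arguments. We think of $w$ as the weight of a crossing whose four ends are labelled in cyclic order. It defines a self-adjoint operator $T$ on $\C^\Gamma\otimes\C^\Gamma$ by
\[
\langle\beta\otimes\alpha,\,T(\gamma\otimes\delta)\rangle=w(\alpha,\beta,\gamma,\delta).
\]
Write $T_j$ for $T$ acting on the factors $j,j+1$ of a tensor power. We need the following result of Bo\.zejko and Speicher; see also the summary in \cite{Nou04}.

\begin{theorem}[\cite{BS94}]\label{T.BS}
Suppose that $\|T\|<1$ and $T_1T_2T_1=T_2T_1T_2$. For $\sigma\in S_m$ let $T_\sigma$ be the product of the $T_j$ along a reduced word for $\sigma$. Then
\[
\langle\xi,\eta\rangle_T=\sum_{\sigma\in S_m}\langle\xi,T_\sigma\eta\rangle
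\]
is an inner product on $(\C^\Gamma)^{\otimes m}$. On the resulting Fock space the operators $\ell_\alpha\colon\xi\mapsto\alpha\otimes\xi$ are bounded, and in degree $m$
\[
\ell_\alpha^*=\iota_\alpha(1+T_1+T_1T_2+\dots+T_1\cdots T_{m-1}),
\]
where $\iota_\alpha$ contracts the first factor with $\alpha$. The vacuum state is a faithful trace on the von Neumann algebra generated by the operators $\ell_\alpha+\ell_\alpha^*$.
\end{theorem}

For $T=0$ these operators form a \emph{free semicircular family}. We use the same name for any family with the same joint moments in a tracial von Neumann algebra. An $m\times r$ matrix $A$ whose entries are distinct members of such a family satisfies
\begin{equation}\label{eq.norm}
\|A\|\le\sqrt m+\sqrt r,\qquad\|A\|_2^2=mr .
\end{equation}
Indeed, a faithful trace determines the norm from the moments, so it suffices to work in the Fock space with $T=0$. There $\ell_\alpha^*\ell_\beta=\delta_{\alpha\beta}$, so the creation and annihilation parts of $A$ have norms $\sqrt m$ and $\sqrt r$.

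\subsection{Crossings with two colours}

The braid relation is usually a severe restriction on $T$. It holds automatically if the strings have two colours and only strings of different colours may cross.

\begin{proposition}\label{P.crossing}
Let $R=(R_{uy})$ be a finite real matrix with entries in $[-1,1]$, and let $r\ge\|R\|$ be a positive integer. There is a tracial von Neumann algebra with self-adjoint elements $a_{ui},a'_{iy},b_{uj},b'_{jy}$ $(i,j\in[r])$ such that
\begin{enumerate}
\item the $a_{ui}$ and $b'_{jy}$ together form a free semicircular family, and so do the $a'_{iy}$ and $b_{uj}$;
\item for all $u$ and $y$,
\[
\Big\|\sum_ia_{ui}a'_{iy}+\sum_jb_{uj}b'_{jy}\Big\|_2^2=2r(1+R_{uy}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of symbols $a_{ui},a'_{iy},b_{uj},b'_{jy}$. Colour the symbols of kinds $a,b'$ black and those of kinds $a',b$ white. Fix $0<\theta<1$ and set
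\[
w(a_{ui},a'_{iy},b'_{jy},b_{uj})=\theta R_{uy}/r .
\]
Give the same weight to the rotations and reversals of this quadruple, and weight zero to all other quadruples. This is unambiguous, because the four symbols are of different kinds.

The operator $T$ vanishes on pairs of equal colour, and it reverses the colours of every other pair. Consider a basic tensor with colours $(c_1,c_2,c_3)$. Either of $T_1T_2T_1$ and $T_2T_1T_2$ can be non-zero on it only if $c_1,c_2,c_3$ are pairwise distinct. So both products are zero, and the braid relation holds.

The pairs of different colours span eight mutually orthogonal subspaces, according to their kinds. The operator $T$ exchanges these as follows:
\[
a\otimes a'\leftrightarrow b\otimes b',\quad a\otimes b\leftrightarrow a'\otimes b',\quad
a'\otimes a\leftrightarrow b'\otimes b,\quad b\otimes a\leftrightarrow b'\otimes a'.
\]
Up to adjoints and the flip of tensor factors, each block is one of the two maps
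\begin{align}
T(a_{ui}\otimes a'_{i'y})&=\delta_{ii'}\frac{\theta R_{uy}}r\sum_jb_{uj}\otimes b'_{jy},\label{eq.vertical}\\
T(a_{ui}\otimes b_{u'j})&=\delta_{uu'}\frac\theta r\sum_yR_{uy}\,a'_{iy}\otimes b'_{jy}.\label{eq.horizontal}
\end{align}
For fixed $(u,y)$, the non-zero part of \eqref{eq.vertical} is $\theta R_{uy}/r$ times the $r\times r$ all-ones matrix, so it has norm $\theta|R_{uy}|$. For fixed $(i,j)$, the non-zero part of \eqref{eq.horizontal} has norm $\theta\|R\|/r$. Thus $\|T\|\le\theta$, and Theorem \ref{T.BS} applies. We denote the operator $\ell_\alpha+\ell_\alpha^*$ again by $\alpha$.

All $T_j$ vanish on tensors of a single colour. These tensors therefore span an undeformed Fock space, which contains the vacuum and on which the operators of that colour act as they do for $T=0$. This proves (1).

The operator in (2) sends the vacuum to $\xi+\eta$, where $\xi=\sum_ia_{ui}\otimes a'_{iy}$ and $\eta=\sum_jb_{uj}\otimes b'_{jy}$. In the undeformed inner product, $\xi$ and $\eta$ are orthogonal and have squared norm $r$. By \eqref{eq.vertical} and its adjoint, $T(\xi+\eta)=\theta R_{uy}(\xi+\eta)$. Hence the squared $2$-norm of the operator is
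\[
\langle\xi+\eta,(1+T)(\xi+\eta)\rangle=2r(1+\theta R_{uy}).
\]
By (1) and \eqref{eq.norm}, every generator has norm at most $2$, for every $\theta$. The generators therefore define elements of the tracial ultraproduct along a sequence $\theta\to1$. These elements satisfy (1) and (2).
\end{proof}

\subsection{Realizing a prescribed distribution}

\begin{theorem}\label{T.qc}
Let $R\in[-1,1]^{\X\times\Y}$ satisfy $\E R_{xy}\ge-1/2$, and let $s\ge\max(\|R\|,\sqrt N)$. Suppose that $k_1,k_2\ge0$ and
\[
k_1+k_2\le2\log(N/s)-11 .
\]
Then there is a qc-source with entropies $(k_1,k_2)$ whose distribution is proportional to $1+R_{xy}$.
\end{theorem}

\begin{proof}
By symmetry we may assume $k_1\ge k_2$. Put $m=\lceil2^{k_1-k_2}\rceil$ and $r=\lceil s\sqrt m\rceil$. As $2^{k_1-k_2}\le N^2/s^2\le N$, we have $m\le N\le s^2$, and so $m\le r$.

Repeat each row of $R$ exactly $m$ times. This gives a matrix with rows indexed by $u\in\X\times[m]$ and norm $\sqrt m\,\|R\|\le r$. Apply Proposition \ref{P.crossing} to it. Let $U_x$ be the $m\times2r$ matrix with rows
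\[
(a_{u1},\dots,a_{ur},b_{u1},\dots,b_{ur}),\qquad u\in\{x\}\times[m],
\]
and let $V_y$ be the column with entries $a'_{1y},\dots,a'_{ry},b'_{1y},\dots,b'_{ry}$. Then
\[
\|U_xV_y\|_2^2=2mr(1+R_{xy}),\qquad Z=\sum_{x,y}\|U_xV_y\|_2^2\ge mrN^2 .
\]
Applying \eqref{eq.norm} to the two halves of each matrix gives
\[
\|U_x\|^2\le8r,\qquad\|V_y\|^2\le8r,\qquad\|U_x\|_2^2=2mr,\qquad\|V_y\|_2^2=2r .
\]
Lemma \ref{L.factor} now yields a source with the required distribution and
\[
g_X\le\frac{16r}{mN}\le\frac{32s}{N\sqrt m},\qquad g_Y\le\frac{16r}N\le\frac{32s\sqrt m}N .
\]
We have $2^{k_1-k_2}\le m\le2^{k_1-k_2+1}$, and by hypothesis $s/N\le2^{-(k_1+k_2+11)/2}$. Therefore $g_X\le2^{-k_1}$ and $g_Y\le2^{-k_2}$.
\end{proof}

\section{The half-entropy barrier}\label{sec:barrier}

\subsection{Security above the barrier}

The proof of security of the inner product in \cite[Section 4]{SFR25} extends to arbitrary matrices and von Neumann algebras. We use the basic facts of modular theory, for which see \cite{Tak03}.

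\begin{proposition}\label{P.upper}
The bias of a sign matrix $M$ on a qc-source is at most $\|M\|\sqrt{g_Xg_Y}$.
\end{proposition}

\begin{proof}
Let $e\in\A$ and $e'\in\A'$ be the projections onto $\overline{\A'\psi}$ and $\overline{\A\psi}$. The algebras $e\A e$ and $e'\A'e'$ act faithfully on $ee'\HH$. On this space they are each other's commutants, and $\psi$ is cyclic for both. Compressing the POVMs to it preserves $\pi$. It does not increase $g_X$ or $g_Y$, since a POVM in either corner extends to the whole algebra. So we may assume that $\psi$ is cyclic and separating for $\A$.

Let $\Delta$ and $J$ be the modular operator and the modular conjugation. Since $E_x$ and $F_y$ are self-adjoint,
\[
\Delta^{1/2}E_x\psi=JE_xJ\psi,\qquad\Delta^{-1/2}F_y\psi=JF_yJ\psi .
\]
Put $\xi_x=\Delta^{1/4}E_x\psi$ and $\eta_y=\Delta^{-1/4}F_y\psi$, so that $\pi(x,y)=\langle\xi_x,\eta_y\rangle$. The operators $JE_xJ$ form a POVM in $\A'$, and hence
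\[
\sum_x\|\xi_x\|^2=\sum_x\langle\psi,E_xJE_xJ\psi\rangle\le g_X .
\]
Likewise $\sum_y\|\eta_y\|^2\le g_Y$. It follows that $|\sum_{x,y}M_{xy}\langle\xi_x,\eta_y\rangle|\le\|M\|\sqrt{g_Xg_Y}$.
\end{proof}

\subsection{Failure below the barrier}

Every sign matrix has $\|M\|\ge\sqrt N$. When this bound is nearly attained, Theorem \ref{T.qc} and Proposition \ref{P.upper} meet.

\begin{corollary}\label{C.threshold}
Let $M$ be a sign matrix with $\|M\|\le\kappa\sqrt N$, and let $k_1,k_2\ge0$.
\begin{enumerate}
\item If $k_1+k_2\ge n+2\log(\kappa/\varepsilon)$, then $M$ is a $(k_1,k_2,\varepsilon)$ qc-extractor.
\item If $k_1+k_2\le n-2\log\kappa-11$, then $M$ has bias $1$ on a qc-source with entropies $(k_1,k_2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Proposition \ref{P.upper}. For (2), let $R$ be one of $\pm M$ with non-negative mean, and apply Theorem \ref{T.qc} with $s=\kappa\sqrt N$. The resulting distribution is supported on the pairs with $R_{xy}=1$.
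\end{proof}

One can take $\kappa=1$ for any real Hadamard matrix. One can take $\kappa=2$ for the Paley function $M_{xy}=\chi(x-y)$, where $\chi$ is the quadratic character of $\F_p$ and we set $\chi(0)=1$. A uniformly random sign matrix has norm $O(\sqrt N)$ with probability $1-o(1)$, so for almost all functions $\kappa$ is an absolute constant.

\begin{corollary}\label{C.Bourgain}
Let $\X=\Y=\F_p$, and let $M_{xy}=\sgn\sin\big(2\pi(xy+x^2y^2)/p\big)$ be the extractor of \cite{Bou05}. If $k_1,k_2\ge0$ and $k_1+k_2\le n-13$, then, as $p\to\infty$, $M$ has bias $2/\pi+o(1)$ on a qc-source with entropies $(k_1,k_2)$.
\end{corollary}

\begin{proof}
Fix a non-zero $u\in\F_p$. On $\F_p^\times\times\F_p^\times$, the matrix $e_p(u(xy+x^2y^2))$ depends only on $xy$. Its singular values are therefore the numbers
\[
\Big|\sum_{z\ne0}\chi(z)\,e_p(u(z+z^2))\Big|,
\]
where $\chi$ runs over the multiplicative characters. These are at most $2\sqrt p$ by Weil's bound \cite{Wei48}. In particular, $(xy+x^2y^2)/p$ becomes equidistributed modulo $1$.

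Let $R_{xy}=\sin(2\pi(xy+x^2y^2)/p)$. This matrix vanishes when $xy=0$, so the cases $u=\pm1$ give $\|R\|\le2\sqrt p$. Its mean is $o(1)$. Apply Theorem \ref{T.qc} with $s=2\sqrt p$, and compute the bias as in Theorem \ref{T.paraboloid}.
\end{proof}

The last consequence needs no explicit assumption on the spectrum. It shows that exponentially small error, even on nearly uniform independent inputs, rules out qc-extraction at sublinear entropy.

\begin{corollary}\label{C.error}
Let $M$ be a classical $(n-2,n-2,\varepsilon)$ extractor. If $k_1,k_2\ge0$ and $k_1+k_2\le\log(1/\varepsilon)-15$, then $M$ has bias $1$ on a qc-source with entropies $(k_1,k_2)$.
\end{corollary}

\begin{proof}
A vector $u\in[-1,1]^N$ is the difference of $1+u/2$ and $1-u/2$. These two vectors have total mass $2N$, and each is a multiple of a distribution bounded by $3/N$. So $|\sum u_xM_{xy}v_y|\le4\varepsilon N^2$ for real $u,v$ bounded by $1$. Splitting into real and imaginary parts gives $\|M\|_{\ell^\infty\to\ell^1}\le16\varepsilon N^2$ over $\C$. Since $\|M\|_{\ell^1\to\ell^\infty}=1$, the Riesz--Thorin theorem gives $\|M\|\le4\sqrt\varepsilon\,N$. Now use Corollary \ref{C.threshold}(2) with $\kappa=4\sqrt{\varepsilon N}$.
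\end{proof}

\begin{remark}
Suppose that the algebra generated by the elements in Proposition \ref{P.crossing} embeds, preserving the trace, in a tracial ultraproduct of matrix algebras. Then the $U_x$ and $V_y$ lift to matrices with the same norm bounds, and Lemma \ref{L.factor} gives q-sources whose distributions and entropy bounds approach those of Theorem \ref{T.qc}. Consequently, a proof that the Paley function, the one-dimensional Bourgain function or a random function is a q-extractor at a fixed rate below one half would show that one of these algebras is not Connes embeddable.
\end{remark}

\begin{question}
Are the algebras generated in Proposition \ref{P.crossing} Connes embeddable? Is there any family of q-extractors, or of qc-extractors, with vanishing error and both entropy rates below a constant smaller than one half?
\end{question}

\end{document}
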